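\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}
\newcommand{\AG}{A_{\uparrow}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{Id}

\begin{document}
\title{A Cube-Root Bound on the Cost of the Gray Property in Limited-Magnitude Rank-Modulation Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ``push-to-the-top'' Gray codes over permutations of $n$ elements with minimal distance $d$ in the infinity-metric, where $d$ may grow with $n$ in any manner. We prove that the largest such code is within a factor $\exp(O(d^{1/3}\log^3 n))$ of the largest code with the same parameters and no Gray property, although the size of the latter is unknown. The published constructions lose a factor exponential in $n$. The proof starts from an arbitrary optimal code and connects its words by rounding them one entry at a time. Together with an explicit construction for large $d$, this shows that the Gray property never costs more than $O(n^{2/7}\log^3 n)$ bits of redundancy. In particular, Gray codes attain the optimal rate at every normalized distance.
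\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} the rank-modulation scheme \cite{JMSB}, a group of $n$ flash-memory cells stores the permutation determined by their charge levels. Its basic programming step raises one cell above all the others, and so cannot overshoot. A cycle of distinct permutations generated by such ``push-to-the-top'' steps is a Gray code, and it lets the group serve as a single cell with many levels.

Errors of limited magnitude are modeled by the $\ell_\infty$-metric \cite{TS,KLTT}. Let $A(n,d)$ be the largest size of a code with minimal distance $d$ in this metric. It is known that $A(n,2)=n!/2^{\lfloor n/2\rfloor}$ \cite{BHMS}, and it was recently shown that $A(2d,d)=\binom{2d}{d}$ \cite{BBMS}. The latter paper conjectures that $A(kd,d)=(kd)!/d!^k$, but in general $A(n,d)$ is unknown.

Let $\AG(n,d)$ be the largest size of such a code which is also a Gray code. The case $d=2$ was treated in \cite{YS12,WF}. For general $d$, the best published construction we know of is due to Yehezkeally and Schwartz \cite{YS}. When $n=kd$, its size is at most $k!\,((k+1)!/2)^{d-1}$, which is smaller than $A(n,d)$ by a factor exponential in $n$.

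In this work we prove that for all $n>d\geq2$,
\[
\AG(n,d)\geq A(n,d)\exp\left(-O\left(\min\left\{d^{1/3}\log^3n,\ (n/d)^2\log n\right\}\right)\right),
\]
with an absolute implied constant. The first term in the minimum is our main result. Since we do not know what optimal codes look like, its proof has to work with an arbitrary one. We first make the code invariant under many disjoint transpositions, which lets each word carry side information at a small cost. We then move the words, without letting them approach one another, into structured codes in which they are easily connected.

We borrow several ideas. Keeping an auxiliary block at the top of the permutation comes from \cite{YS12,YS}. Interpolating between codewords while keeping duplicate side information is used for robust binary Gray codes \cite{LP,GW}, in a different error model. Our rounding is a random tree code, as in lossy source coding \cite{Jel}, and its analysis adapts the self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS}.

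Section~\ref{sec:pre} fixes notation. Section~\ref{sec:aux} develops three auxiliary tools. Section~\ref{sec:con} presents the constructions and compares them with earlier ones, and Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:pre}

Let $[n]=\{1,\dots,n\}$. We write $\sigma\in S_n$ as the vector $[\sigma(1),\dots,\sigma(n)]$, and call $\sigma(u)$ the \emph{value} at \emph{position} $u$. Products are given by $\sigma\tau(u)=\sigma(\tau(u))$. A \emph{push} $t_{\uparrow j}$, $2\leq j\leq n$, moves the $j$th entry to the front and keeps the order of the others.

For integer vectors let $d_\infty(x,y)=\max_u|x(u)-y(u)|$. Throughout, $2\leq d<n$ and $k=\lfloor n/d\rfloor$, and all implied constants are absolute. Two permutations are \emph{far} if their distance is at least $d$, and \emph{close} otherwise. A \emph{code} is a set of pairwise far permutations. As in \cite{YS}, a $G_\uparrow(n,M,d)$ is a code of size $M$ in $S_n$, cyclically ordered so that each word is obtained from its predecessor by a push. Applying $t_{\uparrow2}$ to $[1,n,\dots]$ shows that $\AG(n,d)\geq2$.

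Right multiplication permutes positions, and hence preserves distances. We also note that
\begin{equation}\label{eq:pair}
\sigma(u)+d\leq\sigma(u')\ \text{ and }\ \tau(u')+d\leq\tau(u)\quad\Longrightarrow\quad\sigma,\tau\text{ are far},
\end{equation}
since the differences $\sigma(u')-\tau(u')$ and $\tau(u)-\sigma(u)$ sum to at least $2d$. Further,
\begin{equation}\label{eq:basic}
(k/e)^n\leq A(n,d)\leq nA(n-1,d).
\end{equation}
The lower bound comes from permuting each congruence class modulo $d$ separately \cite{TS,KLTT}. The upper bound comes from splitting a code by the position of the value $n$.

Let $1\leq p\leq m$ be integers. For $v\in[m]$, let $\rho(v)$ be the size of the congruence class of $v$ modulo $p$ in $[m]$, and define
\[
I(v)=\left[\frac{a}{\rho(v)},\frac{a+1}{\rho(v)}\right),\qquad a=\left\lfloor\frac{v-1}{p}\right\rfloor .
\]
The intervals of any one class partition $[0,1)$.

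\begin{lemma}\label{lem:int}
If $v'\geq v+p$, then $I(v)\cap I(v')=\emptyset$.
\end{lemma}
\begin{IEEEproof}
Let $a,\rho$ and $a',\rho'$ correspond to $v$ and $v'$. Then $a'\geq a+1$, which suffices if $\rho'\leq\rho$. Otherwise $\rho'=\rho+1$, and the residue of $v'$ in $[p]$ is smaller than that of $v$. Hence $a'\geq a+2$, and $(a+2)/(\rho+1)\geq(a+1)/\rho$ because $a+1\leq\rho$.
\end{IEEEproof}

Taking $(m,p)=(n,d)$, the boxes $\prod_uI(\sigma(u))$ of the words of a code are disjoint subsets of $[0,1)^n$. Comparing volumes, with $r=n-kd$, gives
\begin{equation}\label{eq:U}
A(n,d)\leq U(n,d):=\prod_{v\in[n]}\rho(v)=(k+1)^{(k+1)r}\,k^{k(d-r)}.
\end{equation}
This is a volume bound of the kind familiar from graph entropy \cite{CKLMS}, and we use it only as a benchmark.

\section{Auxiliary Constructions}\label{sec:aux}

From now on we set
\[
\nu=\lceil8\log_2n\rceil,\qquad s=4\nu+5,\qquad m=n-s .
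\]
Most of the work is done in $S_m$, and the other $s$ values are used for bookkeeping. In this section we assume $m\geq d$.

\subsection{From connected sets to Gray codes}

\begin{construction}\label{con:reg}
Let $c_i\in S_m$ and \emph{labels} $\lambda_i\in\{0,1\}^\nu$ be given for $i\in\mathbb{Z}_M$, where $c_i$ either equals $c_{i-1}$ or is obtained from it by a push. Call the smallest $2\nu+3$ values of $[n]$ \emph{low} (L) and the largest $2\nu+2$ values \emph{high} (H). Add $2\nu+3$ to all entries of every $c_i$.

For labels $\lambda,\lambda'$, let $R(\lambda,\lambda')$ be the following list of the $s$ low and high values. It begins with five fixed values in the pattern HLLLH. It continues with $2\nu$ fixed pairs, each of one low and one high value, whose internal orders spell $\lambda$ and then $\lambda'$.

Round $i$ starts at $[R(\lambda_i,\lambda_{i-1}),c_{i-1}]$. It pushes the value $c_i(1)$, and then pushes the entries of $R(\lambda_{i+1},\lambda_i)$ from last to first. It thus ends at $[R(\lambda_{i+1},\lambda_i),c_i]$. For $0\leq j\leq s$, let $\pi_{i,j}$ be the permutation after $j+1$ pushes of round $i$.
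\end{construction}

\begin{lemma}\label{lem:reg}
Suppose $c_i$ and $c_{i'}$ are far whenever $i\neq i'$ and $\lambda_i=\lambda_{i'}$. Then the $\pi_{i,j}$ form a $G_\uparrow(n,(s+1)M,d)$.
\end{lemma}
\begin{IEEEproof}
The first $s+1$ entries of $\pi_{i,j}$, its \emph{head}, are the cyclic shift by $j$ of some $[c_i(1),R(\lambda,\lambda')]$. Here $\lambda=\lambda_i$ if $j\leq2\nu$, and $\lambda'=\lambda_i$ if $j\geq2\nu$. Suppose $\pi_{i,j}$ and $\pi_{i',j'}$ are close. Low and high values differ by more than $m\geq d$, so no position is low in one and high in the other.

Assume $j\neq j'$. In each head, give the entry that is neither low nor high the type found at that position in the other head. The two heads then have the same pattern. But whichever type this entry receives, LLL occurs exactly once cyclically, at a location that determines the shift. This is a contradiction, so $j=j'$.

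The pairs are now aligned, so $\lambda_i=\lambda_{i'}$. The entries of $c_i$ and $c_{i'}$ are aligned as well, so these words are close. Hence $i=i'$.
\end{IEEEproof}

For $\sigma,\tau\in S_m$ and $0\leq i\leq m$, let $\mix_i(\sigma,\tau)$ consist of the last $i$ entries of $\tau$, followed by the other values in the order they have in $\sigma$. This sequence leads from $\sigma$ to $\tau$, and each step is a push or does nothing. Moreover,
\begin{equation}\label{eq:mix}
\mix_i(\sigma,\sigma g)=\sigma\mix_i(\id,g)\qquad\text{for all }g\in S_m.
\end{equation}

\begin{lemma}\label{lem:count}
Let $D\subseteq S_m$ be a code, $\pi\in S_m$, and $0\leq i\leq m$. At most $8^mA(m,d)$ pairs $(\sigma,\tau)\in D^2$ have $\mix_i(\sigma,\tau)$ close to $\pi$.
\end{lemma}
\begin{IEEEproof}
Classify these pairs by three subsets of $[m]$: the set $V$ of the last $i$ values of $\tau$, the set $J=\sigma^{-1}(V)$, and the set of positions at which $\mix_i(\sigma,\tau)$ is at least $\pi$. By the third, any two pairs in one class have close mixtures.

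Take distinct pairs $(\sigma,\tau)$ and $(\sigma',\tau')$ in one class. If $\sigma\neq\sigma'$, they must therefore differ by at least $d$ at a position of $J$. If $\tau\neq\tau'$, they must do so among the first $m-i$ positions. Map each pair to the permutation listing the entries of $\sigma$ on $J$ and then the first $m-i$ entries of $\tau$. This maps a class injectively onto a code.
\end{IEEEproof}

We view each $W\subseteq S_m$ as a graph, in which two words are adjacent if they differ by exchanging two entries.

\begin{theorem}\label{thm:link}
Let $W\subseteq S_m$ be a union of at most $m^5$ codes, and let $D\subseteq W$ be a code meeting at most $N$ components of $W$. If $N=1$, or if
\begin{equation}\label{eq:link}
4m\,8^mA(m,d)\,N\leq|D|^2,
\end{equation}
then $\AG(n,d)\geq|D|/2$.
\end{theorem}
\begin{IEEEproof}
We may assume $|D|\geq2$. Call $(\sigma,\tau)$ and $(\sigma',\tau')$ \emph{compatible} if, for all $0\leq i<m$, $\mix_i(\sigma,\tau)$ is far from $\mix_i(\sigma',\tau')$ and $\mix_i(\tau,\sigma)$ is far from $\mix_i(\tau',\sigma')$. Take a maximal set of pairwise compatible pairs from $D^2$, called \emph{links}, which form a forest on the components meeting $D$. There are fewer than $N$ links.

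We claim that some tree contains more than half of $D$. This is clear if $N=1$. Otherwise, if the claim fails, at least $|D|^2/2$ pairs join different trees. By Lemma~\ref{lem:count}, fewer than $2m8^mA(m,d)N\leq|D|^2/2$ pairs are incompatible with some link. Another link could then be added, a contradiction.

Add the links to $W$ as edges. Take a spanning tree of the component containing more than half of $D$, and a closed walk using each of its edges once in each direction. Replace each step $\sigma\to\tau$ by the words $\mix_i(\sigma,\tau)$, $0\leq i<m$. If the step uses a link, label the word by $i$ and by whether the link is used forwards or backwards. Otherwise $\tau=\sigma g$ for a transposition $g$, and we label the word by $i$, $g$, and the index of one of the $m^5$ codes containing $\sigma$.

There are at most $2m+m^6\binom m2\leq2^\nu$ labels. Distinct terms with equal labels are far, by compatibility in the first case and by \eqref{eq:mix} in the second. Lemma~\ref{lem:reg} completes the proof.
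\end{IEEEproof}

\subsection{Symmetric codes}

\begin{lemma}\label{lem:sym}
Fix $\ell$ disjoint blocks of $b$ positions in $[m]$, and let $H$ be the group permuting the positions within each block. Let $\Delta\geq d$ be an integer with $8b\Delta\leq m$. There is a code $C\subseteq S_m$, whose words increase along each block with gaps of at least $\Delta$, such that $D=CH$ is a code and
\[
|D|=|C||H|\geq A(m,d)\exp(-2\ell b^2\Delta/m).
\]
\end{lemma}
\begin{IEEEproof}
Let $\Omega$ be the set of $\pi\in S_m$ with $|\pi(u)-\pi(u')|\geq\Delta$ for all distinct $u,u'$ in a common block. We impose these constraints one at a time. Suppose $\pi$ satisfies the previous ones but violates the next, which concerns $u,u'$.

Choose a position $z$ such that $\pi(z)$ differs by at least $\Delta$ from all values in the block of $u$, and $\pi(u)$ differs by at least $\Delta$ from all values in the block of $z$, if $z$ lies in one. There are at least $m-4b\Delta\geq m/2$ choices. Exchanging the entries at $u$ and $z$ gives a word satisfying the previous constraints and the new one. Each word arises in this way at most $2\Delta$ times, because its values at $z$ and $u'$ differ by less than $\Delta$. So each constraint retains a fraction of at least $(1+4\Delta/m)^{-1}$. There are at most $\ell b^2/2$ constraints, whence $|\Omega|\geq m!\exp(-2\ell b^2\Delta/m)$.

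Exactly $|\Omega|/|H|$ words of $\Omega$ increase along each block. By averaging, some right translate of an optimal code meets them in a set $C$ of size at least $A(m,d)|\Omega|/(m!|H|)$. Each $Ch$, $h\in H$, is a code. Distinct $h,h'\in H$ order some two positions of a block oppositely, so every word of $Ch$ is far from every word of $Ch'$ by \eqref{eq:pair}.
\end{IEEEproof}

\subsection{Balanced rounding}

We next show how to move the entries of an arbitrary code into prescribed congruence classes, while keeping the words nearly permutations. We need a lower bound on the probability that many sums are unusually small. The change of measure in its proof is that of the self-balancing walk \cite{ALS}.

\begin{lemma}\label{lem:ball}
Let $X$ be a finite set of vectors of Euclidean norm at most $1$, and let $\xi_1,\dots,\xi_m$ be independent $X$-valued random vectors with mean zero. Let $\Lambda\geq\ln(4m|X|)$ and $\eta\geq8\Lambda$. With probability at least $\frac14\exp(-64m\Lambda^2/\eta^2)$, we have $|\ip{x}{\xi_1+\dots+\xi_m}|\leq\eta$ for all $x\in X$.
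\end{lemma}
\begin{IEEEproof}
Let $\zeta_j=\xi_1+\dots+\xi_j$, and let $B_j$ be the indicator of the event that $|\ip{x}{\zeta_j}|\leq\eta$ for all $x\in X$. Put $\gamma=\eta^2/(8\Lambda)\geq\eta\geq1$, and define
\[
F_0=1,\qquad F_j=F_{j-1}B_{j-1}\left(1-\ip{\xi_j}{\zeta_{j-1}}/\gamma\right).
\]
When $B_{j-1}=1$, the last factor lies in $[0,2]$ and has conditional mean $1$. We claim that
\begin{equation}\label{eq:mgf}
\E\left[F_je^{\ip{\theta}{\zeta_j}}\right]\leq e^{2\gamma\|\theta\|^2}\qquad\text{whenever }\|\theta\|\leq1 .
\end{equation}
This is trivial for $j=0$. Let $\Sigma$ be the covariance matrix of $\xi_j$, whose eigenvalues lie in $[0,1]$. Condition on $\xi_1,\dots,\xi_{j-1}$ with $B_{j-1}=1$. Since $e^a\leq1+a+a^2$ for $|a|\leq1$, the conditional mean of $(1-\ip{\xi_j}{\zeta_{j-1}}/\gamma)e^{\ip{\theta}{\xi_j}}$ is at most
\[
1-\ip{\Sigma\theta}{\zeta_{j-1}}/\gamma+2\ip{\theta}{\Sigma\theta}
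\leq\exp\left(-\ip{\Sigma\theta}{\zeta_{j-1}}/\gamma+2\ip{\theta}{\Sigma\theta}\right).
\]
The left side of \eqref{eq:mgf} is therefore at most $e^{2\ip{\theta}{\Sigma\theta}}\E[F_{j-1}e^{\ip{\theta'}{\zeta_{j-1}}}]$, where $\theta'=\theta-\Sigma\theta/\gamma$. As $\|\theta'\|^2\leq\|\theta\|^2-\ip{\theta}{\Sigma\theta}/\gamma$, the claim follows by induction.

Markov's inequality and \eqref{eq:mgf}, with $\theta=\pm\eta x/(4\gamma)$ for $x\in X$, give $\E[F_j(1-B_j)]\leq2|X|e^{-\Lambda}\leq1/(2m)$. Since $\E F_j=\E[F_{j-1}B_{j-1}]$, we obtain $\E[F_mB_m]\geq1/2$. Successive conditioning also gives $\E F_m^2\leq(1+\eta^2/\gamma^2)^m\leq\exp(64m\Lambda^2/\eta^2)$. The Cauchy--Schwarz inequality now yields the required bound on $\E B_m$.
\end{IEEEproof}

A vector $x\in[m]^m$ is \emph{$w$-balanced} if, for every $v\in[m]$, the number of its entries that are at most $v$ differs from $v$ by at most $w$. Fix $p\leq m$, and take $\rho$ and $I$ with respect to $(m,p)$. A \emph{scheme} consists of
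\begin{itemize}
\item an ordering $u_1,\dots,u_m$ of the positions;
\item a congruence class $\cR(u)\subseteq[m]$ modulo $p$ for each position $u$;
\item a point $z(v_1,\dots,v_j)\in I(v_j)$ for each $j\in[m]$ and $(v_1,\dots,v_j)\in[m]^j$.
\end{itemize}
A vector $y\in\prod_u\cR(u)$ is a \emph{rounding} of $c\in S_m$ if
\[
z\big(y(u_1),\dots,y(u_j)\big)\in I\big(c(u_j)\big)\qquad\text{for all }j\in[m].
\]
Given $c$, we write $y^{(j)}$ for the vector that agrees with $y$ on $u_1,\dots,u_j$ and with $c$ elsewhere.

\begin{lemma}\label{lem:dist}
If $y$ is a rounding of $c$, then $d_\infty(y,c)<p$. If $\bar y$ is a rounding of $\bar c$ under the same scheme and $d_\infty(c,\bar c)\geq p$, then $d_\infty(y^{(j)},\bar y^{(j)})\geq p$ for all $0\leq j\leq m$.
\end{lemma}
\begin{IEEEproof}
The intervals $I(y(u))$ and $I(c(u))$ intersect, so Lemma~\ref{lem:int} gives the first claim. If $y$ and $\bar y$ differ at one of $u_1,\dots,u_j$, they differ there by a multiple of $p$. Otherwise $I(c(u_i))$ and $I(\bar c(u_i))$ share a point for each $i\leq j$. By Lemma~\ref{lem:int}, the position at which $c$ and $\bar c$ differ by at least $p$ is then among $u_{j+1},\dots,u_m$.
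\end{IEEEproof}

\begin{lemma}\label{lem:list}
Let $\beta=1+\lfloor\log_2m\rfloor$, let $\eta\geq40\beta$ be an integer, and let $w=5\beta^2\eta$. There is a list of $\exp(O(m\beta^2/\eta^2+w))$ schemes such that every $c\in S_m$ has, under one of them, a rounding $y$ for which all $y^{(j)}$ are $w$-balanced.
\end{lemma}
\begin{IEEEproof}
Choose a scheme at random, with all choices independent. Give each position a uniform time $T(u)\in[m]$ and order the positions by time, breaking ties by index. Let $\cR(u)$ be the class of a uniform element of $[m]$, and let each $z(v_1,\dots,v_j)$ be uniform in $I(v_j)$.

Fix $c$. Call $(T,y)\in[m]^m\times[m]^m$ \emph{good} if all $y^{(j)}$ are $w$-balanced. Let $Z$ be the number of roundings $y$ of $c$ for which $(T,y)$ is good. We bound $\Pr(Z>0)$ by the second-moment method.

Put $\kappa=\lfloor m/p\rfloor$. The values with $\rho=\kappa+1$ form at most $\kappa+1$ intervals, and all others have $\rho=\kappa$. So for $w$-balanced $x$, the product $\prod_u\rho(x(u))$ is within a factor $(1+1/\kappa)^{2w(\kappa+1)}\leq e^{4w}$ of $\prod_v\rho(v)$. Comparing $y$ with $y^{(j)}$, every good pair satisfies
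\begin{equation}\label{eq:ratio}
e^{-8w}\leq\prod_{i>j}\frac{\rho(y(u_i))}{\rho(c(u_i))}\leq e^{8w}\qquad(0\leq j\leq m).
\end{equation}

\emph{First moment.} Define $K(v,v')=\rho(v)\rho(v')|I(v)\cap I(v')|/m$. Summing over $v'$ in a class $\cR$ gives $|\cR|/m$. Being symmetric, $K$ is therefore doubly stochastic. The probability that the times are $T$ and that $y$ is a rounding of $c$ equals
\[
m^{-m}\prod_u\frac{\rho(y(u))^2}{m}\,\big|I(y(u))\cap I(c(u))\big|
=P(T,y)\prod_u\frac{\rho(y(u))}{\rho(c(u))},
\]
where $P(T,y)=m^{-m}\prod_uK(c(u),y(u))$. Thus $\E Z\geq e^{-8w}P(\text{good})$.

Under the probability measure $P$, the pairs $(T(u),y(u))$ are independent. Consider the two families of points $(T(u),y(u))$ and $(T(u),c(u))$, $u\in[m]$. For each family, the expected number of points in $[i]\times[v]$ is $iv/m$.

A dyadic rectangle is a product of two subintervals of $[m]$ of the form $\{a2^h+1,\dots,(a+1)2^h\}$. Every point lies in at most $\beta^2$ of them, and every $[i]\times[v]$ is a disjoint union of at most $\beta^2$ of them. Let $e_u$ be the $0$--$1$ vector, with a coordinate for each family and dyadic rectangle, recording which rectangles contain the two points of $u$. Both $e_u$ and $\E e_u$ are nonnegative with squared norm at most $2\beta^2$, so $\xi_u=(e_u-\E e_u)/(2\beta)$ has norm at most $1$.

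Let $X$ contain all possible values of the $\xi_u$ and, for each family and each $[i]\times[v]$, the indicator vector of its decomposition divided by $\beta$. Then $|X|\leq m^3+2m^2$, so Lemma~\ref{lem:ball} applies with $\Lambda=5\beta$. With $P$-probability at least $\frac14\exp(-1600m\beta^2/\eta^2)$, the number of points of either family in every $[i]\times[v]$ is within $2\beta^2\eta$ of $iv/m$.

Suppose this occurs. Each set $\{u_1,\dots,u_j\}$ lies between $\{u:T(u)<i\}$ and $\{u:T(u)\leq i\}$ for some $i$. On this set, the numbers of entries of $y$ and of $c$ that are at most $v$ therefore differ by at most $4\beta^2\eta+1\leq w$. Since $c$ is a permutation, $(T,y)$ is good. Hence
\[
\E Z\geq\tfrac14\exp(-1600m\beta^2/\eta^2-8w).
\]

\emph{Second moment.} Condition on the times, on the classes, and on a given $y$ with $(T,y)$ good being a rounding. A vector that first differs from $y$ at $u_j$ is tested, from step $j$ on, against points $z(\cdot)$ that are independent of this conditioning. The expected number of such roundings is thus
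\[
\prod_{i\geq j}\ \sum_{v\in\cR(u_i)}\rho(v)\,\big|I(v)\cap I(c(u_i))\big|
=\prod_{i\geq j}\frac{\rho(y(u_i))}{\rho(c(u_i))}\leq e^{8w},
\]
by \eqref{eq:ratio}. It follows that $\E Z^2\leq(1+me^{8w})\E Z$. Therefore $\Pr(Z>0)\geq\E Z/(1+me^{8w})\geq\mu$, for some $\mu=\exp(-O(m\beta^2/\eta^2+w))$ independent of $c$.

A list of $\lceil m^2/\mu\rceil$ independent schemes fails for some $c$ with probability at most $m!\,e^{-m^2}<1$.
\end{IEEEproof}

\section{Code Construction}\label{sec:con}

\subsection{Main code construction}

In this subsection we assume that
\begin{equation}\label{eq:range}
c_0\ln^{9/2}m\leq d\leq m/c_0,
\end{equation}
where $c_0$ is a sufficiently large absolute constant. With $\beta$ as above, let
\[
\eta=\lceil d^{1/3}\rceil,\quad w=5\beta^2\eta,\quad p=d+2w+4,\quad
q=\left\lfloor\frac{d}{p-d}\right\rfloor,\quad f=\left\lfloor\frac{m}{q+1}\right\rfloor .
\]
By \eqref{eq:range}, $\eta\geq40\beta$ and $p\leq2d$. Fix a list of schemes from Lemma~\ref{lem:list}. A \emph{color} consists of a sequence of $f$ positions and a scheme from the list. Let $L$ be the least integer for which there are at most $2^L$ colors, and let $\ell=L+2f\beta$. Since $f\leq m(p-d)/d$,
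\begin{equation}\label{eq:ell}
\ell=O\left(f\beta+m\beta^2/\eta^2+w\right)=O\left(md^{-2/3}\log^3m\right).
\end{equation}
In particular $\ell\leq m/4$, again by \eqref{eq:range}.

We need two more devices. The first increases distances. Fix $\phi\in S_m$ that maps $[m-f]$ increasingly onto the non-multiples of $q+1$, so that $\phi(v)=v+\lfloor(v-1)/q\rfloor$ for $v\leq m-f$. Two such values that differ by at least $d$ have images differing by at least $d+\lfloor d/q\rfloor\geq p$. Sort $\phi^{-1}$ by exchanging adjacent inverted entries, take inverses, and reverse the order. This gives a sequence $\id=\phi_0,\phi_1,\dots,\phi$ of at most $m^2$ permutations, each increasing on $[m-f]$, in which consecutive terms differ by a transposition.

The second device turns vectors into permutations. For $x\in[m]^m$, let $\rk(x)\in S_m$ give the ranks of its entries, with ties broken by position. If $x$ is $(w+1)$-balanced, then $d_\infty(\rk(x),x)\leq w+1$. Let $\pi(x,u,r)$ be the permutation with value $r$ at position $u$ whose other entries are in the same relative order as in $\rk(x)$. Away from $u$, it differs from $\rk(x)$ by at most $1$.

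If $x$ and $x'$ agree away from $u$, we call $x\to x'$ a \emph{move} at $u$. Its \emph{trace} consists of the $\pi(x,u,r)$ with $r$ between $\rk(x)(u)$ and $\rk(x')(u)$, inclusive. The trace is a path from $\rk(x)$ to $\rk(x')$ in which each step exchanges two entries.

\begin{construction}\label{con:main}
Apply Lemma~\ref{lem:sym} with $\Delta=7d$ to the pairs of positions $\{2i-1,2i\}$, $i\in[\ell]$, obtaining $C$, $H$ and $D=CH$. Assign to each color $\chi$ an element $h_\chi\in H$ so that any two act differently on more than $2f$ pairs. This can be done greedily, since $2^\ell/(\ell+1)^{2f}\geq2^L$.

Give each $\sigma\in C$ a color. It consists of the positions of the $f$ largest values of $\sigma$, listed by value, and a scheme provided by Lemma~\ref{lem:list} for $\phi\sigma$. Let $y_\sigma$ be the corresponding rounding of $\phi\sigma$. For each color $\chi$, let $\sigma$ range over the words of that color, and let $W_\chi$ consist of the following permutations.
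\begin{enumerate}
\item \emph{Stretching:} all words $\phi_j\sigma$.
\item \emph{Rounding:} the traces of the moves $y_\sigma^{(j)}\to y_\sigma^{(j+1)}$ at $u_{j+1}$, for $0\leq j<m$. For these $j$, let $Y_j$ be the set of all $y_\sigma^{(j)}$.
\item \emph{Merging:} the traces of all moves within $Y_m$ at positions outside $[2\ell]$. Here $Y_m$ is the set of $(w+1)$-balanced vectors in $\prod_u\cR(u)$ that agree with some $y_\sigma$ on $[2\ell]$.
\end{enumerate}
Finally, let $W=D\cup\bigcup_\chi W_\chi h_\chi$.
\end{construction}

\begin{lemma}\label{lem:few}
The set $W$ is a union of at most $m^5$ codes.
\end{lemma}
\begin{IEEEproof}
Fix a color $\chi$. Distinct words $\sigma,\tau$ of this color hold each of the $f$ largest values at the same position. So they differ by at least $d$ at a position where both values lie in $[m-f]$. An increasing integer map on $[m-f]$ does not shrink differences. Hence the words $\phi_j\sigma$ form a code for each $j$, and moreover $d_\infty(\phi\sigma,\phi\tau)\geq p$.

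By Lemma~\ref{lem:dist}, distinct members of $Y_j$, $j<m$, are at distance at least $p$. The same holds in $Y_m$, whose members are entrywise congruent modulo $p$. Group the words $\pi(x,u,r)$ of the traces, where $x\in Y_j$, by the quadruple $(j,u,x(u),r)$. Distinct words in one group come from vectors that differ by at least $p$ at a position other than $u$. At that position the words differ by at least $p-2(w+2)=d$. Thus $W_\chi$ is a union of at most $m^2+(m+1)m^3$ codes.

We next claim that every $\pi\in W_\chi$ satisfies $\pi(2i-1)+d\leq\pi(2i)$ for all but at most $f$ indices $i\in[\ell]$. In $\phi_j\sigma$, each pair not holding one of the $f$ largest values of $\sigma$ is increasing with a gap of at least $7d$. On $[2\ell]$, both ends of any move used are within $p$ of one and the same $\phi\sigma$, by Lemma~\ref{lem:dist}. There, the words of its trace are within $p+w+2\leq3d$ of $\phi\sigma$. This proves the claim.

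Now let $\pi\in W_\chi$ and $\pi'\in W_{\chi'}$ with $\chi\neq\chi'$. Among the more than $2f$ pairs on which $h_\chi$ and $h_{\chi'}$ differ, one satisfies the above inequality in both $\pi$ and $\pi'$. By \eqref{eq:pair}, $\pi h_\chi$ and $\pi'h_{\chi'}$ are far. A union of codes, one from each $W_\chi h_\chi$, is therefore a code. Counting $D$ as well, $m^2+(m+1)m^3+1\leq m^5$ codes cover $W$.
\end{IEEEproof}

\begin{lemma}\label{lem:comp}
The code $D$ meets at most $8^m(\kappa+1)^{m/2}$ components of $W$, where $\kappa=\lfloor m/p\rfloor$.
\end{lemma}
\begin{IEEEproof}
Let $\sigma\in C$ have color $\chi$. The set $\sigma H$ is connected and contains $\sigma h_\chi$. The stretching and rounding words join this word to $\rk(y_\sigma)h_\chi$.

Suppose $\tau$ has the same color, and that $y_\sigma$ and $y_\tau$ agree on $[2\ell]$ and have the same multiset of entries. Then $y_\tau$ is reached from $y_\sigma$ by repeatedly exchanging two congruent entries outside $[2\ell]$. Each exchange consists of two moves, and the vector between them is $(w+1)$-balanced. The merging words therefore place $\sigma H$ and $\tau H$ in one component.

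There are at most $2^L\leq2^m$ colors and at most $4^m$ multisets. Given the color, there are at most $(\kappa+1)^{2\ell}\leq(\kappa+1)^{m/2}$ choices for the entries on $[2\ell]$.
\end{IEEEproof}

\begin{theorem}\label{thm:mid}
Under \eqref{eq:range}, $\AG(n,d)\geq A(m,d)\exp(-O(d^{1/3}\log^3n))$.
\end{theorem}
\begin{IEEEproof}
Lemma~\ref{lem:sym} gives $|D|\geq A(m,d)\exp(-56\ell d/m)$, which by \eqref{eq:ell} is of the required size. By Lemma~\ref{lem:few} and Theorem~\ref{thm:link}, it remains to verify \eqref{eq:link}.

Since $56\ell d/m\leq14d\leq m$, \eqref{eq:basic} yields $|D|^2/A(m,d)\geq(\kappa/e^3)^m$. By Lemma~\ref{lem:comp}, it suffices that this be at least $4m\,64^m(\kappa+1)^{m/2}$. That holds once $\kappa$ exceeds an absolute constant, and $\kappa\geq\lfloor c_0/2\rfloor$.
\end{IEEEproof}

\subsection{The remaining distances}

For large $d$ we can start from an explicit connected code.

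\begin{construction}\label{con:tab}
Assume $m\geq d$, and write $m=k'd+r$ with $0\leq r<d$. Write each value of $[m]$ as $ad+i$ with $i\in[d]$. The values with $i\leq r$ form a $(k'+1)\times r$ rectangle, and the others form a $k'\times(d-r)$ rectangle. Within a rectangle, let $ad+i\preceq a'd+i'$ when $a\geq a'$ and $i\leq i'$. Let the whole first rectangle precede the second. Define $D\subseteq S_m$ as the set of linear extensions of this partial order.
\end{construction}

\begin{theorem}\label{thm:large}
For all $n>d\geq2$, $\AG(n,d)\geq U(n,d)\,n^{-O(k^2)}$.
\end{theorem}
\begin{IEEEproof}
Enlarging one congruence class from size $j-1$ to size $j$ multiplies $U$ by $j^j/(j-1)^{j-1}\leq ej$. Hence $U(n,d)\leq(e(k+1))^s\,U(\max\{m,d\},d)$, and the first factor is $n^{O(k)}$. As $U(d,d)=1$, we may assume $m\geq d$. Take $D$ from Construction~\ref{con:tab}.

At the first position where two linear extensions differ, their values are incomparable. Incomparable values have the form $ad+i$ and $a'd+i'$ with $a<a'$ and $i<i'$, so $D$ is a code. In the first extension, the value that the second holds at this position can be moved forward to it by adjacent exchanges, passing only incomparable values. Repeating this shows that $D$ is connected. Theorem~\ref{thm:link} with $W=D$ gives $\AG(n,d)\geq|D|/2$.

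By the hook-length formula \cite{FRT}, the number of linear extensions of an $a\times b$ rectangle is
\[
\frac{(ab)!}{b!^a}\prod_{j=0}^{a-1}\binom{b+j}{j}^{-1}\geq a^{ab}(ab+1)^{-a^2}.
\]
Here we used $\binom{b+j}{j}\leq(b+1)^j$, and that $(ab)!/b!^a$ is the largest of at most $(ab+1)^{a-1}$ multinomial coefficients with sum $a^{ab}$. Applying this to both rectangles gives $|D|\geq U(m,d)\,n^{-2(k+1)^2}$.
\end{IEEEproof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For all $n>d\geq2$,
\[
\ln\frac{A(n,d)}{\AG(n,d)}=O\left(\min\left\{d^{1/3}\log^3n,\ k^2\log n\right\}\right)=O\left(n^{2/7}\log^3n\right).
\]
\end{theorem}
\begin{IEEEproof}
The bound $O(k^2\log n)$ follows from Theorem~\ref{thm:large} and \eqref{eq:U}. For the other bound we may therefore assume $k\geq2c_0$. We may also assume $n$ is large, so that $m\geq n/2\geq c_0d$. By \eqref{eq:basic}, $A(n,d)\leq n^sA(m,d)$, and $s\ln n=O(\log^2n)$. If $d\geq c_0\ln^{9/2}m$, Theorem~\ref{thm:mid} gives the bound.

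Otherwise $d=O(d^{1/3}\log^3n)$. Apply Lemma~\ref{lem:sym} with $\Delta=d$ to $\lfloor m/32\rfloor$ blocks of size $32$. Then $|D|\geq A(m,d)e^{-64d}$, and $D$ has at most $|D|/|H|$ components, where $|H|\geq(32/e)^{m-32}\geq11^{m-32}$. Thus \eqref{eq:link} holds for large $n$, and Theorem~\ref{thm:link} with $W=D$ gives the bound again.

Finally, $\min\{d^{1/3},k^2\}\leq(d^{1/3})^{6/7}(k^2)^{1/7}\leq n^{2/7}$.
\end{IEEEproof}

\subsection{Code-size analysis and comparison}

Theorem~\ref{thm:main} transfers any lower bound on $A(n,d)$ to Gray codes. Simple bounds already determine their exponential growth whenever the distance is unbounded.

\begin{corollary}\label{cor:rate}
If $d\to\infty$, then $\AG(n,d)=U(n,d)e^{-o(n)}$. In particular, if $d/n\to\delta\in(0,1)$, then $\frac1n\log_2\AG(n,d)$ tends to the value at $\delta$ of the piecewise-linear function through the points $(1/j,\log_2j)$, $j\geq1$.
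\end{corollary}
\begin{IEEEproof}
The upper bound is \eqref{eq:U}. Theorem~\ref{thm:large} covers bounded $k$, so by passing to subsequences we may assume $k\to\infty$. Then $U(n,d)=k^ne^{o(n)}$.

Let $a=\lceil\sqrt d\rceil$, $b=\lceil d/a\rceil+1$ and $j=\lfloor n/(ab)\rfloor=(1-o(1))k$. Cut $[jab]$ into runs of $a$ consecutive values, and group the runs by their index modulo $b$. List the groups in a fixed order, each as an arbitrary shuffle of its $j$ increasing runs, and then the remaining values in increasing order. Two such words first differ by more than $(b-1)a\geq d$. Hence
\[
A(n,d)\geq\left(\frac{(ja)!}{a!^j}\right)^b\geq\left(\frac{j^a}{ea}\right)^{jb}=k^ne^{-o(n)},
\]
and Theorem~\ref{thm:main} applies. The limiting rate is read off from \eqref{eq:U}.
\end{IEEEproof}

We compare with \cite{YS} in three regimes. At $\delta=1/2$, $1/3$ and $1/4$, the rates obtained there are about $0.792$, $1$ and $1.458$, while the optimal Gray rates are $1$, $\log_23\approx1.585$ and $2$. When both $d$ and $k$ tend to infinity, the codes of \cite{YS} have size $(k/e)^ne^{o(n)}$, so ours are larger by a factor $e^{n-o(n)}$.

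For fixed $d$, the codes of \cite{YS} have size at most $n!\,d^{-n}n^{O(d)}$. The Gilbert--Varshamov bound gives $A(n,d)\geq n!\,((2d-1)!)^{-n/(2d-1)}$ \cite{KLTT}, and $((2d-1)!)^{1/(2d-1)}<d$. Theorem~\ref{thm:main} therefore gives an exponential improvement here as well.

\section{Conclusion}\label{sec:end}

We have shown that the Gray property adds $O(d^{1/3}\log^3n)$ bits to the redundancy of an optimal limited-magnitude code, and never more than $O(n^{2/7}\log^3n)$ bits. For instance, the conjecture of \cite{BBMS} would imply Gray codes of size $(kd)!\,d!^{-k}\exp(-O(d^{1/3}\log^3n))$.

We have not determined the true order of $A(n,d)/\AG(n,d)$. In particular, we do not know whether it is bounded by a polynomial in $n$, or even by a constant, uniformly in $d$. The exponent $1/3$ comes from \eqref{eq:ell}. Up to logarithms, a margin of $w$ in the distance takes $nw/d$ bits of side information, and keeping the rounding within that margin takes $n/w^2$ bits.

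Finally, Construction~\ref{con:main} is an existence proof, and its constants are large. Unlike the codes of \cite{YS}, it comes with no efficient procedures for decoding, ranking or unranking. Finding codes of comparable size that admit them is a natural next problem.

\begin{thebibliography}{99}
\bibitem{ALS} R.~Alweiss, Y.~P.~Liu, and M.~Sawhney, ``Discrepancy minimization via a self-balancing walk,'' in \emph{Proc. STOC}, 2021; arXiv:2006.14009.
\bibitem{BBMS} Z.~Baker, S.~Bereg, Z.~Miller, and I.~H.~Sudborough, ``On formulas and bounds for Chebyshev permutation arrays,'' arXiv:2612.20285, 2026.
\bibitem{BHMS} S.~Bereg, M.~Haghpanah, B.~Malouf, and I.~H.~Sudborough, ``Improved bounds for permutation arrays under Chebyshev distance,'' \emph{Des. Codes Cryptogr.}, vol.~92, pp.~1023--1039, 2024.
\bibitem{CKLMS} I.~Csisz\'ar, J.~K\"orner, L.~Lov\'asz, K.~Marton, and G.~Simonyi, ``Entropy splitting for antiblocking corners and perfect graphs,'' \emph{Combinatorica}, vol.~10, pp.~27--40, 1990.
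\bibitem{FRT} J.~S.~Frame, G.~de~B.~Robinson, and R.~M.~Thrall, ``The hook graphs of the symmetric group,'' \emph{Canad. J. Math.}, vol.~6, pp.~316--324, 1954.
\bibitem{GW} V.~Guruswami and H.-P.~Wang, ``Capacity-achieving Gray codes,'' arXiv:2406.17669, 2024.
\bibitem{Jel} F.~Jelinek, ``Tree encoding of memoryless time-discrete sources with a fidelity criterion,'' \emph{IEEE Trans. Inf. Theory}, vol.~15, no.~5, 1969.
\bibitem{JMSB} A.~Jiang, R.~Mateescu, M.~Schwartz, and J.~Bruck, ``Rank modulation for flash memories,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~6, 2009.
\bibitem{KLTT} T.~Kl{\o}ve, T.-T.~Lin, S.-C.~Tsai, and W.-G.~Tzeng, ``Permutation arrays under the Chebyshev distance,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~6, 2010.
\bibitem{LP} D.~R.~Lolck and R.~Pagh, ``Shannon meets Gray: Noise-robust, low-sensitivity codes with applications in differential privacy,'' arXiv:2305.02816, 2023.
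\bibitem{TS} I.~Tamo and M.~Schwartz, ``Correcting limited-magnitude errors in the rank-modulation scheme,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~6, 2010.
\bibitem{WF} X.~Wang and F.-W.~Fu, ``Constructions of snake-in-the-box codes under $\ell_\infty$-metric for rank modulation,'' arXiv:1601.05539, 2016.
\bibitem{YS12} Y.~Yehezkeally and M.~Schwartz, ``Snake-in-the-box codes for rank modulation,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~8, 2012.
\bibitem{YS} Y.~Yehezkeally and M.~Schwartz, ``Limited-magnitude error-correcting Gray codes for rank modulation,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~9, 2017; arXiv:1601.05218.
\end{thebibliography}
\end{document}
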